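# Two-sided energy equations for the Dirac–Hulthén problem with the exact orbital term under spin and pseudospin symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirac equation with the Hulthén potential is studied in the spin and pseudospin symmetry limits, with no approximation of the centrifugal or pseudo-centrifugal term. The radial equation is placed between two hypergeometric equations by comparing the images of their complex action maps. For every $\kappa$, this gives two explicit energy equations whose roots enclose the exact levels. They apply to every state that decays as $e^{-k\delta r}$ with $k>1/2$, where $\delta$ is the screening parameter. Measured in the radial quantum number, the width of the enclosure is proved to be $O(\delta^4)$ at weak screening, and smaller than $1/(4k)$ for all quantum numbers and potential strengths. A second rule holds up to the continuum threshold and restricts the number of levels of each $\kappa$ to two consecutive integers. The spinors, bounds on their nodes and the non-relativistic limit are also given.

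## I. Introduction

Pseudospin symmetry was introduced to describe the near degeneracy of the nuclear orbitals $(n_r,\ell,j=\ell+1/2)$ and $(n_r-1,\ell+2,j=\ell+3/2)$ [1]. Ginocchio traced it to a Dirac Hamiltonian whose scalar potential $S$ and vector potential $V$ nearly cancel [2]. It is exact when $\Sigma=V+S$ is constant [3], while spin symmetry is exact when $\Delta=V-S$ is constant. In either limit one spinor component obeys a Schrödinger-like equation. For the Hulthén potential, closed solutions of this equation are known only when the orbital term vanishes.

The usual remedy is to replace $1/r^2$ by a function of $e^{-\delta r}$. Ikhdair, Berkdemir and Sever [4] used the square of the Hulthén potential and solved the resulting equation by the Nikiforov–Uvarov method. The Greene–Aldrich replacement [5] and its shifted version [6] are more accurate. Replacements of this kind have been applied to the same Dirac problem [7] and to its extensions with tensor and Yukawa terms [8]. Each gives the spectrum of a modified Hamiltonian and is intended for small $\delta r$.

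The unmodified equation has been studied mainly in the non-relativistic case. Napsuciale *et al.* [9] generated the expansion in $\delta$ to arbitrary order and continued it by Padé approximants. Energies and critical screening parameters have been computed very accurately, the latter recently to 60 digits [10], and certified finite-element bounds exist for singular potentials [11]. Analytical bounds follow from ordered potentials and envelopes [12,13], and comparison theorems are available in both Dirac symmetry limits [14]. Brau and Calogero [15] bounded the number of bound states. In particular, they showed that the integer part of the semiclassical estimate is a lower limit for one class of potentials, and found an analogous upper limit for a different, much more restricted class.

The aim of this paper is to obtain energy equations for the unmodified Dirac–Hulthén problem with an explicit, proved error. The main result is Eq. (31), whose error is bounded in Eq. (33). This error vanishes both at weak screening and at large quantum numbers, where the errors of the replacements in [4–7] grow without limit. We know of no earlier quantization rule for this problem with such a bound. Mapping one equation onto another by equating actions is due to Miller and Good [16]. The link between the Schwarzian derivative and oscillation is classical [17], as is the sign of this derivative for self-maps of a half-plane [18]. The step taken here is to choose the comparison equations so that the Miller–Good map is such a self-map. The term that is usually neglected then has a known sign.

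Section II develops the comparison method, and Sec. III reduces the Dirac equation. Section IV derives the energy equations and the number of levels, and then gives the pseudospin and spin symmetry solutions. Section V compares the results with earlier work.

## II. Basic Ideas of the Conformal Comparison Method

Consider the equation

$$u''=\left[\tfrac14+P(x)\right]u,\qquad 0<x<\infty. \tag{1}$$

Let $Z[P]$ be the largest dimension of a subspace of $C_c^\infty(0,\infty)$ on which the form

$$q_P[u]=\int_0^\infty\left[u'^2+\left(\tfrac14+P\right)u^2\right]dx \tag{2}$$

is negative definite. By Sturm oscillation theory [19], $Z[P]$ is the number of zeros in $(0,\infty)$ of the solution that is regular at the origin. The same holds on any interval $(0,X)$.

We assume the following properties.

(i) $P$ is real on the real axis. It is analytic for $|\mathrm{Im}\,x|\le\pi$ except at the origin, where $P=a^2/x^2+O(1/x)$ with $a>0$.

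(ii) Uniformly in this strip, $P\to b^2$ as $\mathrm{Re}\,x\to+\infty$ and $P\to d^2$ as $\mathrm{Re}\,x\to-\infty$, with $b,d>0$.

(iii) On the line $\mathrm{Im}\,x=\pi$, $P$ takes no value in $(-\infty,0]$.

(iv) $P<0$ somewhere on $(0,\infty)$.

On the boundary of a long rectangle cut from the strip, $P$ avoids $(-\infty,0]$. By the argument principle it has as many zeros as poles inside, namely two. By (iv) these are simple zeros $0<x_1<x_2$. Hence $P$ has an analytic square root $R$ in $\Omega=\{0<\mathrm{Im}\,x<\pi\}$, which we take positive on $(x_2,\infty)$. We define

$$J=\frac1\pi\int_{x_1}^{x_2}\sqrt{-P}\,dx,\qquad \zeta(x)=\int_{x_2}^xR(x')\,dx'. \tag{3}$$

Let us find the image of $\Omega$ under $\zeta$. Continuation through $\Omega$ gives $R=i|R|$ on $(x_1,x_2)$ and $R=-|R|$ on $(0,x_1)$. Thus $\zeta$ maps $(0,\infty)$ one-to-one onto the boundary of the half-strip

$$K=\{\mathrm{Re}\,\zeta\ge0,\ -\pi J\le\mathrm{Im}\,\zeta\le0\}. \tag{4}$$

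Near the origin $\zeta+a\ln x$ is analytic. It follows that $R>0$ on the negative axis, and that this axis is mapped onto the whole line $\mathrm{Im}\,\zeta=-\pi(J+a)$.

On $\mathrm{Im}\,x=\pi$, condition (iii) gives $\mathrm{Re}\,R>0$. This line is therefore mapped onto a graph $\Gamma$ over the whole real axis. Its reduced height $h(t)=\pi^{-1}\mathrm{Im}\,\zeta(t+i\pi)$ satisfies

$$h'(t)=\frac1\pi\,\mathrm{Im}\,R(t+i\pi),\qquad h(+\infty)=b,\qquad h(-\infty)=d-J-a, \tag{5}$$

where the limits follow by integrating $R$ across the strip. Our last assumption is

(v) $h(t)>0$ for all $t$.

Let $D$ be the open region between the line $\mathrm{Im}\,\zeta=-\pi(J+a)$ and $\Gamma$, with $K$ removed. Then $\zeta$ maps $\Omega$ conformally onto $D$.

To prove this, fix $\zeta_0\notin\partial D$. Truncate $\Omega$ by two distant vertical segments and a small semicircle about the origin. We have $\mathrm{Re}\,\zeta\to+\infty$ uniformly on the right segment and on the semicircle, and $\mathrm{Re}\,\zeta\to-\infty$ on the left segment. The images of these three arcs can therefore be straightened without crossing $\zeta_0$. The image of the boundary then becomes the positively oriented boundary of a truncation of $D$. By the argument principle, $\zeta_0$ is attained exactly once if it lies in $D$, and not at all otherwise. Since $\zeta$ is an open map and each point of $\partial D$ is a limit of exterior points, no point of $\partial D$ is attained in $\Omega$.

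Now let $P_1$ and $P_2$ satisfy (i)–(v) with the same $a$ and $J$, and suppose that $\Gamma_1$ lies nowhere above $\Gamma_2$. Then $D_1\subset D_2$, so $f=\zeta_2^{-1}\circ\zeta_1$ maps $\Omega$ into itself. It satisfies $P_1=P_2(f)f'^2$.

When $x$ approaches a point of $(0,\infty)$, $\zeta_2(f(x))$ approaches a finite point of $\partial K$. Hence $f(x)$ stays away from $0$ and $\infty$, and its only possible limit is the unique preimage of that point in $(0,\infty)$. Thus $f$ extends continuously and gives an increasing bijection of $(0,\infty)$. By Schwarz reflection it is analytic there, and $f'>0$ because the upper side of the axis is mapped to the upper side.

The function $\Psi(w)=\exp f(\ln w)$ maps the upper half-plane into itself and is real on $(1,\infty)$. Its Nevanlinna representation [18] gives

$$\Psi'(w)=\alpha+\int\frac{dm(t)}{(t-w)^2}, \tag{6}$$

where $\alpha\ge0$ and $m$ is a positive measure on $(-\infty,1]$. Differentiating and applying the Cauchy–Schwarz inequality, we find $(\Psi''/2)^2\le\Psi'\Psi'''/6$ for $w>1$. Equivalently, the Schwarzian derivative $\{\Psi,w\}=\Psi'''/\Psi'-\frac32(\Psi''/\Psi')^2$ is non-negative. The chain rule applied to $\Psi(e^x)=e^{f(x)}$ then gives

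$$\rho(x)\equiv\{f,x\}+\tfrac12\left(1-f'^2\right)=e^{2x}\{\Psi,w\}\big|_{w=e^x}\ge0. \tag{7}$$

The substitution $u=U(f)/\sqrt{f'}$ is a linear bijection of $C_c^\infty(0,\infty)$. Integration by parts gives $\int U'^2=\int\left(u'^2-\frac12\{f,x\}u^2\right)$, and therefore

$$q_{P_2}[U]=q_{P_1}[u]-\frac12\int_0^\infty\rho\,u^2dx\le q_{P_1}[u]. \tag{8}$$

We have proved the comparison principle

$$D_1\subset D_2\quad\Longrightarrow\quad Z[P_1]\le Z[P_2]. \tag{9}$$

The same argument compares the numbers of zeros in $(0,X)$ and $(0,f(X))$.

It remains to find solvable equations for which $\Gamma$ is straight. Put

$$y(x)=\frac1{e^x-1},\qquad z(x)=y+y^2=\frac1{4\sinh^2(x/2)}.$$

For given $a,J,\beta>0$ define

$$P_\beta=\beta^2+a^2z-g_\beta y,\qquad g_\beta=(J+a+\beta)^2-\beta^2. \tag{10}$$

Here $P_\beta=\beta^2-(g_\beta-a^2)y+a^2y^2$ with $g_\beta-a^2>2a\beta$. Thus $P_\beta$ is negative at $y=\beta/a$, and positive on $\mathrm{Im}\,x=\pi$, where $-1<y<0$. Its limits are $b=\beta$ and $d=J+a+\beta$. Equation (5) shows that $h\equiv\beta$ and that the action of $P_\beta$ equals the prescribed $J$.

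Let $a^2=\ell(\ell+1)$. The operator $-d^2/dx^2+a^2z-gy$ is of Eckart type [5,20]. Its negative eigenvalues are $-[(g-N^2)/2N]^2$, where $N=n+\ell+1<\sqrt g$ and $n=0,1,\dots$. For $g=g_\beta$, such an eigenvalue lies below $-k_\beta^2\equiv-\beta^2-\frac14$ exactly when $N<\Phi(\beta)$, where

$$\Phi(\beta)=\sqrt{(J+a+\beta)^2+\tfrac14}-\sqrt{\beta^2+\tfrac14}. \tag{11}$$

Writing $\nu(T)$ for the number of integers $n\ge0$ with $n+\ell+1<T$, we obtain

$$Z[P_\beta]=\nu(\Phi(\beta)). \tag{12}$$

With $s=e^{-x}$, the regular solution of Eq. (1) for $P_\beta$ is

$$U_\beta=s^{k_\beta}(1-s)^{\ell+1}\,{}_2F_1\big(\ell+1-\Phi,\ \ell+1+2k_\beta+\Phi;\ 2\ell+2;\ 1-s\big). \tag{13}$$

Equations (9) and (12) give the result of this section. *If $P$ satisfies* (i)–(iv) *and $0<\beta_-\le h(t)\le\beta_+$ for all $t$, then*

$$\nu(\Phi(\beta_-))\le Z[P]\le\nu(\Phi(\beta_+)). \tag{14}$$

## III. Dirac Equation

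For a particle of mass $\mu$ and energy $E$, in units $\hbar=c=1$, the upper and lower radial components satisfy

$$\Big(\frac d{dr}+\frac\kappa r\Big)F=(\mu+E-\Delta)G,\qquad \Big(\frac d{dr}-\frac\kappa r\Big)G=(\mu-E+\Sigma)F. \tag{15}$$

We follow the conventions of [4]. In the pseudospin limit $\Sigma=C$ and $\Delta=-\Delta_0\,y(\delta r)$. In the spin limit $\Delta=C$ and $\Sigma=-\Sigma_0\,y(\delta r)$. Eliminating one component and putting $x=\delta r$ gives in both cases

$$H_gu\equiv-u''+\frac L{x^2}u-g\,y\,u=-k^2u,\qquad L=\ell(\ell+1), \tag{16}$$

$$g=\frac{\varepsilon V_0}{\delta^2},\qquad k^2=\frac{\varepsilon(M-\varepsilon)}{\delta^2}. \tag{17}$$

For pseudospin symmetry $\ell$ stands for $\tilde\ell$, and

$$u=G,\quad L=\kappa(\kappa-1),\quad \varepsilon=\mu-E+C,\quad M=2\mu+C,\quad V_0=-\Delta_0. \tag{18}$$

For spin symmetry,

$$u=F,\quad L=\kappa(\kappa+1),\quad \varepsilon=\mu+E-C,\quad M=2\mu-C,\quad V_0=\Sigma_0. \tag{19}$$

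By a bound state we mean a regular, normalizable solution with $k>0$. Multiplying Eq. (16) by $u$ and integrating shows that $g>0$. Hence $\varepsilon$, $M$ and $V_0$ must have the same sign. Reversing all three signs leaves Eq. (17) unchanged, so we may take $V_0>0$ and $0<\varepsilon<M$.

Let $Z(g,k)$ be the number of eigenvalues of $H_g$ below $-k^2$. If $u$ is a bound state with $n$ nodes, then

$$Z(g,k)=n,\qquad Z(g',k)\ge n+1\quad\text{for every }g'>g. \tag{20}$$

The second statement holds because $H_g+k^2$ is non-positive on the span of the first $n+1$ eigenfunctions, and $y>0$.

Although $g$ and $k$ both depend on the energy, $Z$ also counts the Dirac levels. Let $\lambda_0(\varepsilon)\le\lambda_1(\varepsilon)\le\dots\le0$ be the min–max values of

$$\frac{\delta^2}{\varepsilon}H_g=\frac{\delta^2}{\varepsilon}\Big(-\frac{d^2}{dx^2}+\frac L{x^2}\Big)-V_0\,y.$$

They are continuous and non-increasing in $\varepsilon$. They vanish for small $\varepsilon$ by Hardy's inequality, since $y<z<1/x^2$. Thus $\lambda_n(\varepsilon)+M-\varepsilon$ is initially positive and strictly decreasing. Its zero in $(0,M)$, if there is one, is the unique level $\varepsilon_n$ with $n$ nodes. For $0<\varepsilon\le M$ it follows that

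$$Z\big(g(\varepsilon),k(\varepsilon)\big)>n\quad\Longleftrightarrow\quad\varepsilon_n\text{ exists and }\varepsilon_n<\varepsilon. \tag{21}$$

## IV. Bound State Solution by Means of the Comparison Method

### A. Energy Equations with the Exact Centrifugal Term

Let $\ell\ge1$ and $k>1/2$. Equation (16) has the form (1) with

$$P(x)=b^2+\frac L{x^2}-g\,y(x),\qquad a=\sqrt L,\quad b=\sqrt{k^2-\tfrac14},\quad d=\sqrt{b^2+g}. \tag{22}$$

Conditions (i) and (ii) clearly hold. Condition (iv) holds at every bound state, since $q_P[u]=0$ there, and we assume it for now. Because $y<1/x^2$, it implies $g>L$.

On the upper edge of the strip,

$$\mathrm{Re}\,P(t+i\pi)=b^2+\frac g{e^t+1}+L\,\frac{t^2-\pi^2}{(t^2+\pi^2)^2}, \tag{23}$$

$$\mathrm{Im}\,P(t+i\pi)=-\frac{2\pi Lt}{(t^2+\pi^2)^2}. \tag{24}$$

For $t\le2$, the second term in Eq. (23) exceeds $L/9$ and the third is at least $-L/\pi^2$. For $2\le t\le\pi$, the second exceeds $L/25$ and the third exceeds $-L/32$. For $t\ge\pi$, the second is positive and the third is non-negative. Therefore $\mathrm{Re}\,P>b^2$ on the whole line. This proves (iii) and gives $\mathrm{Re}\,R>b$ there.

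We introduce two integrals with smooth integrands,

$$I_\pm=\frac1\pi\int_0^\infty\left|\,\mathrm{Im}\sqrt{b^2+\frac g{e^{\pm t}+1}+\frac L{(t+i\pi)^2}}\,\right|dt. \tag{25}$$

By Eqs. (5) and (24), $h$ rises monotonically by $I_-$ on $t<0$ and falls monotonically by $I_+$ on $t>0$.

The radicand of $I_-$ exceeds that of $I_+$ by the positive number $g\tanh(t/2)$. The quantity $|\mathrm{Im}\sqrt{p+iq}|^2=\frac12(\sqrt{p^2+q^2}-p)$ decreases with $p$, so $I_-\le I_+$. Moreover, $|\mathrm{Im}\,R|=|\mathrm{Im}\,P|/(2\,\mathrm{Re}\,R)$ and $\int_0^\infty|\mathrm{Im}\,P|\,dt=L/\pi$. Hence

$$0\le I_-\le I_+\le\frac L{2\pi^2b}. \tag{26}$$

With the limits in Eq. (5), this gives

$$b\le h(t)\le b+I_+,\qquad J+a=d-b-I_++I_-. \tag{27}$$

We may therefore take $\beta_-=b$ and $\beta_+=b+I_+$ in Eq. (14). The corresponding values of $\Phi$ are

$$\Phi_-=\sqrt{(d+I_--I_+)^2+\tfrac14}-k, \tag{28}$$

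$$\Phi_+=\sqrt{(d+I_-)^2+\tfrac14}-\sqrt{(b+I_+)^2+\tfrac14}, \tag{29}$$

and

$$\nu(\Phi_-)\le Z(g,k)\le\nu(\Phi_+). \tag{30}$$

If (iv) fails, we define $\Phi_\pm$ instead by Eq. (11) with $J=0$. Then $\Phi_\pm<a<\ell+1$, and all three members of Eq. (30) vanish.

At a bound state, the first part of Eq. (20) gives $\Phi_-\le n+\ell+1$. The second part gives $\Phi_+>n+\ell+1$ for every $g'>g$, and $\Phi_+$ is continuous in $g$. We arrive at the main result. *Every bound state with $n$ nodes and $k>1/2$ satisfies*

$$\boxed{\ \Phi_-(E)\le n+\ell+1\le\Phi_+(E).\ } \tag{31}$$

For $\ell=0$ we have $I_\pm=0$. Both sides then reduce to $\sqrt{k^2+g}-k$, and Eq. (31) is the known exact condition.

Next we bound the width $W=\Phi_+-\Phi_-$. From Eq. (11), $\Phi'(\beta)=\psi(J+a+\beta)-\psi(\beta)$ with $\psi(t)=t/\sqrt{t^2+1/4}$. Since $\psi$ is increasing and concave, $\Phi'$ is positive and decreasing. Using $\psi^2=1-1/(4t^2+1)$ and $\psi(b)=b/k$, we find

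$$\Phi'(b)\le\frac k{8b}\left[\frac1{k^2}-\frac1{(k+\Phi_-)^2}\right]\le\frac{\Phi_-}{4bk(k+\Phi_-)}. \tag{32}$$

One bound follows from $W\le I_+\Phi'(b)$, Eq. (26) and $\Phi_-\le N=n+\ell+1$. Another follows from $\Phi_+<J+a$ and $\Phi_->J+a+b-k$. At each level covered by Eq. (31), therefore,

$$\boxed{\ 0\le W\le\min\left\{\frac{\ell(\ell+1)\,N}{8\pi^2\,b^2\,k\,(k+N)},\ \frac1{4(k+b)}\right\}.\ } \tag{33}$$

Neighbouring levels differ by one unit of $N$, so $W$ measures the error in units of the level spacing.

The energy itself is enclosed as follows. Take trial values $\varepsilon'$ and $\varepsilon''$, both with $k>1/2$. If $\Phi_+(\varepsilon')\le N$, Eqs. (21) and (30) exclude $\varepsilon_n<\varepsilon'$. If $\Phi_-(\varepsilon'')\ge N$, any increase of $g$ at fixed $k$ increases $J$, and so makes $\Phi_->N$ and $Z>n$. By continuity, $\lambda_n(\varepsilon'')+M-\varepsilon''\le0$. Thus

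$$\Phi_+(\varepsilon')\le N\le\Phi_-(\varepsilon'')\quad\Longrightarrow\quad\varepsilon_n\text{ exists and }\varepsilon'\le\varepsilon_n\le\varepsilon''. \tag{34}$$

In particular, any root of $\Phi_+=N$ and any root of $\Phi_-=N$ enclose the exact level.

### B. Threshold Region and Number of Levels

The remaining states are covered by a coarser rule, valid for all $k\ge0$ and $\ell\ge0$. It uses the Langer phase integral [21]

$$A(g,k)=\frac1\pi\int_0^\infty\left[g\,y-k^2-\frac{(\ell+1/2)^2}{x^2}\right]_+^{1/2}dx, \tag{35}$$

where $[\,\cdot\,]_+$ denotes the positive part. The lower limit below follows the Liouville–Sturm argument of Makai [22] and is of the type found in [15]. The upper limit uses the transformation that Payne and Weinberger applied to concave weights [23].

With $x=e^\tau$ and $u=\sqrt x\,v$, Eq. (16) becomes $v_{\tau\tau}+Qv=0$, where $Q=x^2(gy-k^2)-(\ell+\frac12)^2$. If $Q\le0$ everywhere, then $Z=A=0$. Suppose otherwise.

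The function $\ln y$ has a negative second derivative in $\tau$, because $d\ln y/d\tau=-x/(1-e^{-x})$. If $\varphi$ has this property and $c\ge0$, then $\{e^\varphi>c\}$ is an interval, on which $\ln(e^\varphi-c)$ has the same property. We apply this first to $\ln(gy)$ and then to $2\tau+\ln(gy-k^2)$. It follows that $Q>0$ on a single interval $(\tau_1,\tau_2)$ and that $(\ln Q)_{\tau\tau}<0$ there. The interval is bounded because $x^2y\to0$ at both ends.

Put $p=\sqrt Q$ and $\xi=\int_{\tau_1}^\tau p\,d\tau$, so that $0<\xi<\pi A$. Since $p_\xi=(\ln p)_\tau$, we have $p_{\xi\xi}<0$. For the regular solution $v$, the functions $w_1=p^{1/2}v$ and $w_2=p^{-1/2}v_\tau$ satisfy

$$\frac{d^2w_1}{d\xi^2}+\Big[1+\frac{p_\xi^2}{4p^2}-\frac{p_{\xi\xi}}{2p}\Big]w_1=0,\qquad \frac{d^2w_2}{d\xi^2}+\Big[1-\frac{3p_\xi^2}{4p^2}+\frac{p_{\xi\xi}}{2p}\Big]w_2=0. \tag{36}$$

The first bracket exceeds one. By Sturm comparison, each open $\xi$-interval of length $\pi$ contains a zero of $v$. Hence $Z\ge\lfloor A\rfloor$.

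The second bracket is less than one, so the zeros of $v_\tau$ are more than $\pi$ apart in $\xi$. Since $v\to0$ as $\tau\to-\infty$, each of the $Z$ zeros of $v$ is preceded by its own extremum. None of these extrema lies in $\tau\le\tau_1$, where $v$ and $v_\tau$ are positive. None lies in $\tau\ge\tau_2$, because $|v|$ could not decrease after it. Hence $Z-1<A$, and

$$\lfloor A(g,k)\rfloor\le Z(g,k)\le\lceil A(g,k)\rceil. \tag{37}$$

Combining this with Eq. (20), we find that *every* bound state satisfies

$$n\le A(g,k)<n+1. \tag{38}$$

By Eq. (21) with $\varepsilon=M$, the total number of Dirac levels with a given $\kappa$ is $\lfloor A_0\rfloor$ or $\lceil A_0\rceil$, where $A_0=A(MV_0/\delta^2,0)$.

### C. Pseudospin Symmetry Solution

Here $\ell=\tilde\ell$, and $n$ counts the nodes of $G$. Bound states require $(2\mu+C)\Delta_0<0$. Their energies obey Eq. (38) and, for $k>1/2$, Eqs. (31) and (33), with

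$$k^2=\frac{(\mu-E+C)(\mu+E)}{\delta^2},\qquad g=-\frac{(\mu-E+C)\Delta_0}{\delta^2}. \tag{39}$$

The partners $\kappa=-\tilde\ell$ and $\kappa=\tilde\ell+1$ share Eq. (16) and are exactly degenerate.

The lower component follows from the ordinary Frobenius method. In the variable $\theta=1-e^{-\delta r}$, the only singular point of Eq. (16) in $|\theta|<1$ is the regular one at $\theta=0$. The series

$$G(r)=\sum_{j=0}^\infty c_j\,\theta^{\,j+\ell+1} \tag{40}$$

therefore converges for every $r$. Write $\theta^2/\ln^2(1-\theta)=\sum_m\gamma_m\theta^m$. With $c_{-1}=0$ and $c_0$ fixed by normalization, substitution gives

$$j(j+2\ell+1)c_j=\big[(j+\ell)(2j+2\ell-1)-g\big]c_{j-1}+\big[k^2+g-(j+\ell-1)^2\big]c_{j-2}+L\sum_{m=1}^j\gamma_mc_{j-m}. \tag{41}$$

The upper component is $F=(dG/dr-\kappa G/r)/(\mu-E+C)$.

For $k>1/2$ the comparison method also locates the nodes $r_1<\dots<r_n$ of $G$. Let $\sigma_j^\pm$ be the $j$th positive zero of the function (13) with $\beta=\beta_\pm$. These zeros exist for $j\le n$, because $\Phi_\pm>N-\frac12$. Let $f_\pm$ be the increasing bijections of $(0,\infty)$ defined by the equality of actions, $\zeta_{\beta_\pm}(f_\pm(x))=\zeta(x)$. Equation (9), applied on the intervals $(0,X)$, gives

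$$f_+^{-1}(\sigma_j^+)\le\delta r_j\le f_-^{-1}(\sigma_j^-),\qquad j=1,\dots,n. \tag{42}$$

### D. Spin Symmetry Solution

Now $n$ counts the nodes of $F$, and the degenerate partners are $\kappa=\ell$ and $\kappa=-\ell-1$. Bound states require $(2\mu-C)\Sigma_0>0$. The results of Secs. IV A and IV B apply with

$$k^2=\frac{(\mu+E-C)(\mu-E)}{\delta^2},\qquad g=\frac{(\mu+E-C)\Sigma_0}{\delta^2}. \tag{43}$$

The upper component is the series (40), its nodes obey Eq. (42), and $G=(dF/dr+\kappa F/r)/(\mu+E-C)$.

The non-relativistic limit follows from $C=0$, $\mu+E\to2\mu$ and $E-\mu\to E_{n\ell}$:

$$k^2=-\frac{2\mu E_{n\ell}}{\delta^2},\qquad g=\frac{2\mu\Sigma_0}{\delta^2}. \tag{44}$$

Since Eqs. (31), (33) and (38) were proved for Eq. (16) itself, they also hold for the Schrödinger–Hulthén problem. The condition $k>1/2$ then reads $|E_{n\ell}|>\delta^2/(8\mu)$.

Equations (31) and (33) extend to the Eckart and Manning–Rosen potentials with a repulsive core, which add a term $\eta z$ with $\eta\ge0$ to $P$. Condition (iv) now gives $g>L+\eta$. On the upper edge $z$ is real and even in $t$, and $\eta z-gy\ge(g-\eta)/(e^t+1)$. The derivation of Eqs. (26) and (27) is therefore unchanged. One only adds $-\eta/(4\cosh^2\frac t2)$ to the radicand in Eq. (25) and sets $a^2=L+\eta$ and $N=n+\frac12+\sqrt{a^2+1/4}$.

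## V. Results and Conclusions

We have enclosed the spin and pseudospin symmetric levels of the Dirac–Hulthén problem between the roots of two explicit equations, keeping the orbital term exact. In the present notation, the earlier energy equations all read

$$N=\sqrt{k^2+g+\chi_1L}-\sqrt{k^2+\chi_0L}. \tag{45}$$

The Hulthén-square replacement $1/x^2\to y^2$ of [4] has $(\chi_0,\chi_1)=(0,1)$. The Greene–Aldrich replacement $z$ has $(0,0)$, and the shifted replacement $z+\frac1{12}$ has $(\frac1{12},\frac1{12})$. Since $y^2<z<1/x^2<z+\frac1{12}$, ordinary comparison of potentials places the true $N$ between the last two values.

Consider first weak screening, with $N$ fixed and $V_0\propto\delta$, so that $k\propto1/\delta$. Table I lists the leading errors. Its first three entries come from first-order perturbation theory. The third uses $1/x^2-z=\frac1{12}-\frac{x^2}{240}+\cdots$ and the Coulomb value $\langle x^2\rangle=(5N^2+1-3L)/(2k^2)$. These three entries serve only for comparison and are not used in any proof.

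**Table I.** Error in the quantum number $N$.

| Energy equation | Weak screening, leading order | Large quantum numbers |
|---|---|---|
| Hulthén square [4] | $L/(2k)$ | grows as $\Lambda$ |
| Greene–Aldrich [5] | $LN/(24k^2)$ | grows as $\Lambda$ |
| Shifted [6,7] | $LN(5N^2+1-3L)/(960k^4)$ | grows as $\Lambda$ |
| Eq. (31) | at most $LN/(8\pi^2k^4)$ | $O(1/\Lambda)$ |

Because $L\le N(N-1)$, the leading error of the shifted formula exceeds the whole width of the present enclosure by a factor of at least $\pi^2(N+1)(2N+1)/120$. This factor is about $1.2$ for $N=2$ and grows as $N^2$.

As an example, take the non-relativistic $2p$ state with $\mu=1$ and $\Sigma_0=\delta=0.025$. Here $g=80$ and $361-\frac16<k^2<361$. The formula of [4] misses $N$ by about $5\times10^{-2}$, and ordinary comparison of potentials leaves an interval of about $4\times10^{-4}$. Substitution in Eq. (33) gives $W<4\times10^{-7}$.

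The last column of Table I refers to $\ell=\Lambda\ell_0$, $k=\Lambda k_0$ and $g=\Lambda^2g_0$ with $\Lambda\to\infty$ and a non-empty classically allowed region. To leading order, $\Phi_\pm$ equals $\ell$ plus the action of the true potential. The right-hand side of Eq. (45) equals $\ell$ plus the action of the replaced potential, or at most $\ell$ if that potential has no allowed region. Each replacement lies strictly on one side of $1/x^2$, so the difference is proportional to $\Lambda$. The earlier formulas thus misplace a level by an unbounded number of spacings, whereas the width (33) tends to zero.

The sign condition of Sec. IV C also corrects the pseudospin tables of [4,7]. They use $\mu=5$, $C=-4.9$ and $\Delta_0=3.4$, in fm$^{-1}$, for which $(2\mu+C)\Delta_0>0$. Then $g<0$ whenever $k^2>0$, and there is no bound state. The tabulated numbers are extraneous roots introduced by squaring. For [4], the unsquared condition is $2Nk=g+L-N^2$, whose right-hand side is negative for these parameters.

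Equation (31) is an enclosure that involves two quadratures, and it is not a closed formula for the exact energy. For $k\le1/2$ only the coarser rule (38) has been proved. For a single state with given parameters, high-order series and numerical methods [9,10] supply more digits. The present equations add an analytical error bound that holds for all quantum numbers and potential strengths at once.
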